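# Geodesic normal forms for edge metrics without exactness or normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Kantor put an edge metric into geodesic normal form near the boundary under two hypotheses: exactness, and the normalization $\kappa=1$ of a boundary function $\kappa$. We prove a normal form that contains theirs, needs no exactness, and requires only that $\kappa$ be locally constant along the boundary fibres. For Riemannian metrics this condition is necessary and sufficient for the existence of any collar ruled by geodesics. The collar is smooth exactly when $\kappa$ is locally constant, and in general it is a smooth function of $x$ and $x\log x$. When the fibre metric is indefinite, a nonresonance condition appears, and we show that it is sharp for normalized metrics.

## 1. Setting and results

### 1.1 Edge metrics

Let $X$ be a manifold whose boundary is the total space of a fibration, with vertical bundle $V$ and fibrewise differential $d_V$. No compactness is assumed. In *adapted coordinates* $(\rho,y,z)$, $\rho$ is a boundary defining function, $y|_{\partial X}$ is pulled back from the base, and $z$ restricts to coordinates on the fibres.

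An *edge metric* $g$ is a metric whose matrix in the coframe $d\rho/\rho,\ dy/\rho,\ dz$ is smooth and nondegenerate up to $\partial X$. If the fibres are points, $g$ is conformally compact. If the base is a point, $g$ is a $b$-metric.

Over $\partial X$, let $H$ be the span of $\rho\partial_\rho$ and $\rho\partial_y$ in the edge tangent bundle. We always assume that $g|_H$ is nondegenerate and that
$$\kappa^2:=\big|(d\rho/\rho)|_H\big|^2_{g|_H}>0,$$
and we take $\kappa>0$. Both assumptions are automatic for Riemannian metrics.

As in [GK], $g$ induces a metric $g_F$ on the fibres and a section $\alpha=\alpha_\rho$ of $V^*$. They are characterized by
$$\Big|\tau\frac{d\rho}{\rho}+\zeta\cdot dz\Big|_g^2=\kappa^2\tau^2+|\zeta+\tau\alpha|^2_{g_F}\qquad\text{on }\partial X.\tag{1}$$
This follows by completing the square, since $(g|_H)^{-1}$ is the Schur complement of the $dz$-block of $g^{-1}$.

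Neither $\kappa$ nor $g_F$ depends on $\rho$, while $\alpha_{e^f\rho}=\alpha_\rho+d_Vf$. The metric is *normalized* if $\kappa=1$. It is *exact* if $\alpha_\rho=0$ for some $\rho$.

### 1.2 Previous results

The best general result I know is the following.

**Theorem (Graham–Kantor [GK]).** *If $\kappa=1$ and $\alpha_\rho=0$, there is a unique smooth collar $\psi$ with $\psi^*\rho=x+O(x^2)$ and*
$$\psi^*g=\frac{dx^2}{x^2}+k,\qquad \iota_{\partial_x}k=0.$$

It extends the asymptotically hyperbolic normal form of Graham–Lee [GL] and Joshi's infinite-order result for exact $b$-metrics [J]. Both hypotheses are necessary for this particular form, so an extension must also find the right form.

For conformally compact metrics with variable $\kappa$, Borthwick [B, §3] gives the form $dx^2/(\kappa x)^2+k$ modulo $O(x^\infty)$. Its $x$-lines are in general not geodesics. In the same setting, Curry and Nandi [CN] describe the geodesics reaching the boundary and find an $x^2\log x$ term caused by $d\kappa$.

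For asymptotically AdS metrics, Ciambelli and Leigh [CL] introduced an ansatz in which $dx/x$ is shifted by a one-form. The shift is optional there. For non-exact edge metrics we will see that it is forced.

### 1.3 New results

A *collar* is a homeomorphism $\psi$ from a neighbourhood of $\{0\}\times\partial X$ in $[0,\infty)_x\times\partial X$ onto a neighbourhood of $\partial X$, which is the identity on the boundary and a diffeomorphism in the interior. Its *lines* are the curves $x\mapsto\psi(x,p)$. Collars that agree near the boundary are identified. A collar is *smooth* if it is a diffeomorphism up to the boundary.

A function is *log-smooth* if it is locally of the form $F(x,x\log x,p)$ with $F$ smooth. A collar is *log-smooth* if, in adapted coordinates,
$$\rho\circ\psi=xa,\qquad y\circ\psi=y+xb,\qquad z\circ\psi=z+c,\tag{2}$$
with $a>0$, $b$ and $c$ log-smooth. By Taylor's theorem this does not depend on the adapted coordinates, and smooth collars are log-smooth.

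**Definition.** Let $\rho$ be a defining function and $\beta$ a smooth one-form on $\partial X$. A collar is *normal for $(\rho,\beta)$* if $\rho(\psi(x,p))/x\to1$ as $x\to0$ for each $p$, and
$$\psi^*g=\Big(d\Big(\frac{\log x}{\kappa}\Big)+\beta\Big)^2+k,\qquad \iota_{\partial_x}k=0.\tag{3}$$
Here $\kappa$ and $\beta$ are extended to be independent of $x$.

Put $t=\kappa^{-1}\log x$ and $T=\kappa x\partial_x$, so that $T=\partial_t$ in the coordinates $(t,p)$. Under (3), $T$ is a unit vector field with $T^\flat=dt+\beta$. Hence $(\nabla_TT)^\flat=\iota_TdT^\flat+\frac12d|T|^2=0$. Thus the lines of a normal collar are geodesics with arclength $t$.

Define an endomorphism $R$ of $V^*$ by
$$Rw=\kappa^{-2}\,\iota_{w^\sharp}d_V\alpha_\rho,$$
where $\sharp$ is taken with $g_F$. It is independent of $\rho$. Call $g$ *nonresonant* if no positive integer is an eigenvalue of $R$ at any point.

Since $R$ is $g_F$-skew, **nonresonance is automatic when $g_F$ is definite**, and in particular for all Riemannian edge metrics. It also holds in every signature when $d_V\alpha_\rho=0$.

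**Theorem A.** *Let $g$ be nonresonant, with $d_V\kappa=0$. Let $\rho$ be any defining function and $\beta$ a smooth one-form on $\partial X$.*

1. *A log-smooth normal collar for $(\rho,\beta)$ exists if and only if*
$$\beta|_V=-\kappa^{-1}\alpha_\rho.\tag{4}$$
*It is unique, and $k$ has log-smooth coefficients with respect to $dy/x,\ dz$.*
2. *If $\kappa$ is locally constant, this collar and these coefficients are smooth. If $d\kappa(p)\ne0$, the collar is not $C^2$ near $(0,p)$.*
3. *If $g$ is Riemannian, every normal collar is log-smooth. Thus uniqueness holds among all collars.*

Forms satisfying (4) always exist. Taking $\kappa=1$, $\alpha_\rho=0$ and $\beta=0$ recovers the Graham–Kantor theorem in every signature. For Riemannian metrics, part 3 strengthens its uniqueness statement. Two further special cases are these.

- Every normalized Riemannian edge metric, exact or not, has a smooth normal form $(dx/x+\beta)^2+k$.
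- Every exact metric with $d_V\kappa=0$ can be written as $dt^2+k$, with no error term. This includes every Riemannian conformally compact metric.

The next two theorems show that the remaining hypotheses cannot be dropped.

**Theorem B.** *A Riemannian edge metric has a collar whose lines are geodesics, up to parametrization, if and only if $d_V\kappa=0$. It has a smooth collar with this property if and only if $d\kappa=0$.*

**Theorem C.** *Let $g$ be normalized and resonant, and let $(\rho,\beta)$ satisfy (4). There are edge metrics arbitrarily $C^\infty$-close to $g$, and equal to $g$ over $\partial X$, that have no smooth normal collar for $(\rho,\beta)$.*

Up to a conformal factor, no condition on $\kappa$ is needed.

**Corollary D.** *Let $g$ be nonresonant, for example any Riemannian edge metric. Let $\Omega>0$ be a smooth extension of $\kappa$, and suppose $\beta|_V=-\alpha_\rho$. There is a unique smooth collar with $\psi^*\rho=x+O(x^2)$ and*
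$$\psi^*(\Omega^2g)=(dx/x+\beta)^2+k,\qquad\iota_{\partial_x}k=0.$$

Indeed, by (1), $\Omega^2g$ is normalized and has the same $\alpha_\rho$ and $R$ as $g$, so Theorem A applies. Section 7 shows that the conformal factor cannot in general be made independent of $x$.

**Method.** Graham and Kantor solve an eikonal equation. When $d\beta\neq0$, the lines in (3) are not orthogonal to any family of hypersurfaces, so we construct the geodesics directly. They lie on invariant manifolds of the geodesic flow on the edge cotangent bundle. Melrose–Wunsch [MW] and Melrose–Vasy–Wunsch [MVW] used this idea for conic and incomplete edge metrics. The labelling of geodesics by boundary covectors appears, in the asymptotically hyperbolic case, in [GGSU].

## 2. An invariant manifold lemma

We use the following consequence of Gronwall's inequality several times.

**(G)** Suppose that two solutions of $\dot u=Z(u)$, defined for $\sigma\le\sigma_0$, stay in a region where $Z$ has Lipschitz constant $\ell$. If they differ by $O(e^{M\sigma})$ as $\sigma\to-\infty$, with $M>\ell$, then they coincide.

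The next lemma is a case of the parameterization method of Cabré, Fontich and de la Llave [CFL]. We include a proof.

**Lemma 1.** *Let $\Lambda$ be a real $r\times r$ matrix whose only eigenvalue is $1$. Let $Z(u,p)\in\mathbb R^N$ be smooth near $(0,p_0)$, with $Z(0,p)=0$, and put $L(p)=\partial_uZ(0,p)$. Assume that no integer $m\ge2$ is an eigenvalue of $L(p_0)$. Let $J(p):\mathbb R^r\to\mathbb R^N$ be a smooth family of linear maps with $LJ=J\Lambda$. Then there is a smooth $K(s,p)$, defined near $(0,p_0)$, with*
$$K=Js+O(|s|^2),\qquad (\partial_sK)\Lambda s=Z(K,p).$$

*Proof.* Let $\ell$ be a local Lipschitz constant of $Z$ in $u$, and fix an integer $M>\ell$. Choose a norm with $|e^{\sigma\Lambda}s|\le|s|$ for $\sigma\le0$.

On homogeneous polynomials of degree $m$, the operator $Q\mapsto(\partial_sQ)\Lambda s-LQ$ has eigenvalues $m-\lambda$ with $\lambda\in\operatorname{spec}L$. It is therefore invertible for $2\le m\le M$ and $p$ near $p_0$. Solving degree by degree gives a polynomial $P(s,p)=Js+O(|s|^2)$, smooth in $p$, such that
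$$E:=Z(P,p)-(\partial_sP)\Lambda s=\sum_{|I|=M+1}s^IE_I(s,p)$$
with $E_I$ smooth. Write $Z(P+v,p)-Z(P,p)=A(s,v,p)v$, where $A$ is smooth and $A(0,0,p)=L(p)$.

Let $\mathcal B$ be the Banach space of bounded continuous functions on $(-\infty,0]$. For $v\in\mathcal B^N$, the curve
$$u_s(\sigma)=P(e^{\sigma\Lambda}s,p)+e^{M\sigma}v(\sigma)$$
solves $\dot u=Z(u,p)$ provided that $v=\mathcal T(v,s,p)$, where
$$\mathcal T(v,s,p)(\sigma)=\int_{-\infty}^\sigma e^{-M(\sigma-\xi)}\Big[e^{-M\xi}E(e^{\xi\Lambda}s,p)+A\big(e^{\xi\Lambda}s,e^{M\xi}v(\xi),p\big)v(\xi)\Big]d\xi .$$

For $|I|=M+1$, the function $e^{-M\xi}(e^{\xi\Lambda}s)^I$ is a polynomial in $s$ with coefficients in $\mathcal B$. Composition with a smooth function is a smooth operation on small balls of bounded continuous functions. Hence $\mathcal T$ is smooth near $(0,0,p_0)$. Moreover,
$$\|\mathcal T(0,s,p)\|=O(|s|^{M+1}),\qquad\|\partial_v\mathcal T(0,0,p_0)\|\le\ell/M<1.$$
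The implicit function theorem gives a fixed point $v$, smooth in $(s,p)$, with $\|v\|=O(|s|^{M+1})$. Put $K(s,p)=u_s(0)$.

For $\sigma_1\le0$, the solutions $u_s(\sigma+\sigma_1)$ and $u_{e^{\sigma_1\Lambda}s}(\sigma)$ differ by $O(e^{M\sigma})$, so they coincide by (G). Thus $K(e^{\sigma_1\Lambda}s,p)=u_s(\sigma_1)$. Differentiating at $\sigma_1=0$ finishes the proof. ∎

## 3. The geodesic flow at the boundary

Write covectors as $\tau\,d\rho/\rho+\mu\cdot dy/\rho+\zeta\cdot dz$. Let $h(\rho,y,z,\tau,\mu,\zeta)$ be half the squared $g$-norm, which is smooth up to $\rho=0$. Subscripts on $h$ always denote partial derivatives in these coordinates.

The momenta conjugate to $(\log\rho,y,z)$ are $(\tau,\eta,\zeta)$, where $\eta=\mu/\rho$. Hamilton's equations give $\dot\eta=-h_y$ and
$$\begin{aligned}
\dot\rho&=\rho h_\tau,&\dot y&=\rho h_\mu,&\dot z&=h_\zeta,\\
\dot\tau&=-\rho h_\rho-\mu\cdot h_\mu,\quad&\dot\mu&=\mu h_\tau-\rho h_y,\quad&\dot\zeta&=-h_z.
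\end{aligned}\tag{5}$$
This defines a vector field $\Xi$ that is smooth up to $\rho=0$. We extend $h$, and with it $\Xi$, smoothly across $\rho=0$. The velocity of a geodesic in the frame $\rho\partial_\rho,\rho\partial_y,\partial_z$ is $(h_\tau,h_\mu,h_\zeta)$.

Put $w=\zeta+\tau\alpha(y,z)$. The set $\{\rho=0,\ \mu=0\}$ is invariant, and on it $2h=\kappa^2\tau^2+|w|^2_{g_F}$ by (1). There we have $\dot y=0$, $\dot\tau=0$, $\dot z=w^\sharp$, and
$$\dot w_A=-\tau^2\kappa\,\partial_A\kappa+\tau\,(w^\sharp)^B(\partial_B\alpha_A-\partial_A\alpha_B)-\tfrac12(\partial_Ag_F^{BC})w_Bw_C,\tag{6}$$
where $\partial_A=\partial/\partial z^A$.

For $p\in\partial X$, let $q(p)$ be the covector over $p$ with $\tau=1/\kappa$, $\mu=0$ and $w=0$. Put $\nu=\partial_y(1/\kappa)$. At $q(p)$,
$$h=\tfrac12,\qquad h_\tau=\kappa,\qquad h_y=\kappa_y/\kappa=-\kappa\nu.\tag{7}$$
By (6), $q(p)$ is a zero of $\Xi$ if and only if $d_V\kappa(p)=0$.

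Now assume $d_V\kappa\equiv0$, so that locally $\kappa=\kappa(y)$. Use the coordinates $u_1=(\rho,\mu)$ and $u_2=(y,\tau,w,z)$. By (5)–(7), the linearization of $\kappa(p)^{-1}\Xi$ at $q(p)$ is
$$L=\begin{pmatrix}L_1&0\\L_3&L_2\end{pmatrix},\qquad
\begin{aligned}L_1(\rho,\mu)&=(\rho,\ \mu+\rho\nu),\\ L_2(y,\tau,w,z)&=(0,\ 0,\ Rw,\ \kappa^{-1}w^\sharp).\end{aligned}\tag{8}$$
Thus $\operatorname{spec}L_1=\{1\}$ and $\operatorname{spec}L_2=\{0\}\cup\operatorname{spec}R$. If $g$ is nonresonant, then $1\notin\operatorname{spec}L_2$, and no integer $m\geq2$ is an eigenvalue of $L$.

## 4. Proof of Theorem A, parts 1 and 2

Assume $d_V\kappa=0$, and write $D=x\partial_x$. A log-smooth function $f$ has an expansion $\sum_m x^mQ_m(\log x)$, where $Q_m$ is a polynomial of degree at most $m$. The expansion can be differentiated termwise. Also, $Df$ is log-smooth and vanishes at $x=0$.

We study solutions of
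$$\kappa(p)\,D\Gamma=\Xi(\Gamma),\qquad\Gamma|_{x=0}=q(p).\tag{9}$$
Lemmas 2 and 3 do not use nonresonance.

**Lemma 2.** *The cotangent lifts $\Gamma(x,p)$ of the lines of a log-smooth normal collar are log-smooth and satisfy (9). They are smooth if the collar is smooth.*

*Proof.* By (2), the velocity $\psi_*T$ has components
$$(h_\tau,h_\mu,h_\zeta)=\kappa\Big(1+\frac{Da}{a},\ \frac{b+Db}{a},\ Dc\Big).\tag{10}$$
This gives the regularity of $\Gamma$. The differential equation holds because the lines are geodesics.

At $x=0$ we obtain $\Xi(\Gamma)=0$, $h_\tau=\kappa$ and $h_\zeta=0$. The $\mu$-equation in (5) then gives $\mu=0$. Next $w^\sharp=h_\zeta=0$, and finally $\kappa^2\tau=h_\tau=\kappa$. So $\Gamma(0,p)=q(p)$. ∎

**Lemma 3.** *Let $\Gamma(x,p)$ be a log-smooth family of solutions of (9) whose projection $\psi$ has the form (2) with $a|_{x=0}=1$. Then*
$$\mu=x\big(\eta_0(p)+\nu(p)\log x\big)+O(x^2\log^2x)\tag{11}$$
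*for a smooth function $\eta_0$, and (3) holds with*
$$\beta=\eta_0\cdot dy-\kappa^{-1}\alpha\cdot dz.\tag{12}$$

*Proof.* Write $\mu=x(\eta_0+\eta_1\log x)+O(x^2\log^2x)$. By (5) and (7), $D\mu=\mu+x\nu+O(x^2\log^2x)$. Hence $\eta_1=\nu$.

Since $h$ is conserved and $h(q(p))=\frac12$, the lines are unit speed geodesics in $t$. In the coordinates $(t,p)$, consider
$$\theta:=\iota_{\partial_t}\psi^*g=\Gamma^*(\tau\,d\log\rho+\eta\cdot dy+\zeta\cdot dz).$$
As in the Gauss lemma, for each coordinate $p^i$ on $\partial X$,
$$\partial_t\,g(\partial_t\psi,\partial_{p^i}\psi)=\tfrac12\partial_{p^i}|\partial_t\psi|_g^2=0.$$
So $\theta=dt+\beta$ for a one-form $\beta$ on $\partial X$, and $k=\psi^*g-\theta^2$ is annihilated by $\partial_t$.

We compute $\beta$ by letting $t\to-\infty$. Let $d'$ be the differential in $p$ at fixed $t$, so that $d'x=xt\,d\kappa$. Write $\approx$ for equality modulo $O(x|\log x|^n)$ for some $n$. For log-smooth $f$ we have $f\approx f|_{x=0}$ and $d'f\approx d(f|_{x=0})$. Therefore, along $\Gamma$,
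$$\begin{aligned}
\tau&\approx\kappa^{-1},&\eta&\approx\eta_0-t\kappa_y/\kappa,\quad&\zeta&\approx-\kappa^{-1}\alpha,\\
d'\log\rho&\approx t\,d\kappa,\quad&d'y&\approx dy,&d'z&\approx dz.
\end{aligned}$$
It follows that
$$\beta\approx t\frac{d\kappa}{\kappa}+\Big(\eta_0-t\frac{\kappa_y}{\kappa}\Big)\cdot dy-\kappa^{-1}\alpha\cdot dz.$$
The terms linear in $t$ cancel because $d\kappa=\kappa_y\cdot dy$. This proves (12). ∎

For the rest of this section, $g$ is nonresonant.

**Lemma 4.** *Fix $p$. Two log-smooth solutions of (9) whose components $u_1=(\rho,\mu)$ agree modulo $O(x^2\log^2x)$ coincide.*

*Proof.* Their difference $\Delta$ satisfies $D\Delta=(L+O(x|\log x|))\Delta$. Suppose its expansion has a first nonzero term $x^mQ(\log x)$. Then $m\ge1$ and $(m-L)Q+Q'=0$. So the leading coefficient of $Q$ is an eigenvector of $L$ with eigenvalue $m$.

This is impossible for $m\ge2$. For $m=1$, the $u_1$-component of the eigenvector vanishes by hypothesis, which contradicts $1\notin\operatorname{spec}L_2$. Hence $\Delta=O(x^\infty)$. Now (G), with $\sigma=\log x$, gives $\Delta=0$. ∎

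**Necessity of (4), and uniqueness.** By Lemmas 2 and 3, a log-smooth normal collar satisfies (12). Hence (4) holds, and $\beta$ determines $\eta_0$. Since $\rho=x+O(x^2|\log x|)$, formula (11) and Lemma 4 determine every line. This argument is local on $\partial X$.

**Construction of the geodesics.** Regard $(p,\eta_0)$ as independent parameters. On $\mathbb R^2$ put
$$\Lambda(s_1,s_2)=(s_1,\ s_1+s_2),\qquad J_1(s_1,s_2)=(s_1,\ \eta_0s_1+\nu s_2).$$
Then $L_1J_1=J_1\Lambda$. Since $1\notin\operatorname{spec}L_2$, the linear equation
$$J_2\Lambda-L_2J_2=L_3J_1$$
has a unique solution $J_2$, smooth in the parameters. Thus $J=(J_1,J_2)$ satisfies $LJ=J\Lambda$.

Apply Lemma 1 to $Z(u,p)=\kappa(p)^{-1}\Xi(q(p)+u)$, and set
$$\Gamma(x,p,\eta_0)=q(p)+K(x,x\log x,p,\eta_0).\tag{13}$$
Because $D(x,x\log x)=\Lambda(x,x\log x)$, this solves (9). It satisfies (11) with the prescribed $\eta_0$.

We check that its projection has the form (2). On the line $s_1=0$, the $\rho$-component $K^\rho$ of $K$ satisfies
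$$s_2\partial_{s_2}K^\rho=(1+O(s_2))K^\rho,\qquad K^\rho=O(s_2^2).$$
On either side of $s_2=0$, a nonzero solution of this linear equation is comparable in size to $|s_2|$. So $K^\rho=0$ on the line. The equation $\dot y=\rho h_\mu$ then gives $K^y=0$ on it as well. Hence $K^\rho=s_1a$ and $K^y=s_1b$ with $a,b$ smooth and $a|_{s=0}=1$. This is (2). In particular, the curves (13) lie over the interior of $X$ for small $x>0$.

**Construction of the collar.** Given $\beta$ satisfying (4), define $\eta_0(p)$ by (12). Let $\psi$ be the projection of $\Gamma(x,p,\eta_0(p))$. By Lemma 3 it satisfies (3).

In the coordinates $(\log x,y,z)$ and $(\log\rho,y,z)$,
$$\psi=\mathrm{id}+(\log a,\ xb,\ c).$$
The perturbation and its first derivatives are $O(x|\log x|)$. For small $\varepsilon$, $\psi$ is therefore an injective local diffeomorphism on the convex set $\{\log x<\log\varepsilon\}\times(\text{ball})$. By the contraction principle, its image contains a smaller set of the same kind. It is continuous and injective up to $x=0$, so it is a local collar.

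By uniqueness, these local collars agree on overlaps. The glued map is a local homeomorphism and is the identity on the closed set $\partial X$. The usual shrinking argument for tubular neighbourhoods makes it a collar.

Finally,
$$\psi^*\frac{d\rho}\rho=\frac{dx}x+\frac{da}a,\qquad\psi^*\frac{dy}\rho=\frac1a\Big(\frac{dy}x+b\frac{dx}x+db\Big),\qquad\psi^*dz=dz+dc,$$
and $dt=\kappa^{-1}dx/x+(x\log x)\,\nu\cdot dy/x$. All these forms have log-smooth coefficients in the coframe $dx/x,\ dy/x,\ dz$. Hence so does $k$. This proves part 1.

**Part 2.** If $\kappa$ is locally constant, then $\nu=0$. Repeat the construction with $r=1$, $\Lambda=1$ and $J_1s=(s,\eta_0s)$. Then $\Gamma$, $a$, $b$, $c$ and the coefficients of $k$ are smooth. Since $a|_{x=0}=1$, the map $\psi$ is a diffeomorphism up to the boundary.

Conversely, suppose $\psi$ is $C^2$ near $(0,p)$. Then $a$, $\partial_x(xa)$, $\partial_x(xb)$ and $Dc$ are $C^1$ in $x$. By (10), $\mu$ is $C^1$ in $x$. By (11), $\nu(p)=0$, so $d\kappa(p)=0$. ∎

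## 5. Riemannian metrics

In this section $g$ is Riemannian.

**Proposition 5.** *Make no assumption on $\kappa$. Let $\gamma$ be a unit speed geodesic that converges to $p\in\partial X$ in backward time. Then its cotangent lift converges to $q(p)$, the components $\rho$ and $\mu$ decay exponentially, and $d_V\kappa(p)=0$. If $\gamma$ extends to $p$ as a $C^2$ arc transverse to $\partial X$, then $d\kappa(p)=0$.*

*Proof.* Since $|d\log\rho|_g$ is bounded near $p$, the convergence takes place as $t\to-\infty$. The lift stays in a compact subset of $\{h=\frac12\}$, so $\ddot z$ is bounded. Since $z$ converges, it follows that $h_\zeta=\dot z\to0$.

Write $\kappa=\kappa(p)$. Replace $y$ by $y+\lambda\rho$, with the constant $\lambda$ chosen so that $(dy/\rho)|_H$ is orthogonal to $(d\rho/\rho)|_H$ at $p$. This changes neither $\mu$ nor $q(p)$.

A covector over $p$ with $h_\zeta=0$ is dual to a vector in $H$, so it satisfies $h_\tau=\kappa^2\tau$. By compactness, $h_\tau=\kappa^2\tau+o(1)$ along the lift. Euler's identity $\tau h_\tau+\mu\cdot h_\mu+\zeta\cdot h_\zeta=1$ and (5) now give
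$$\dot\tau=\kappa^2\tau^2-1+o(1).$$

At sufficiently negative times, $\tau$ can cross a given level other than $\pm1/\kappa$ in only one direction. Since $\tau$ is bounded, it converges, and the limit must be $\pm1/\kappa$. Then $\frac d{dt}\log\rho=h_\tau\to\pm\kappa$, and $\rho\to0$ forces the plus sign.

So $\rho$ decays exponentially. Since $\dot\eta=-h_y$ is bounded, $\mu=\rho\eta$ also decays exponentially. From $h_\zeta=w^\sharp+O(\rho+|\mu|)$ we get $w\to0$. Thus the lift converges to $q(p)$. The limit of an orbit is a zero of $\Xi$, so $d_V\kappa(p)=0$.

If the arc is $C^2$ and transverse, parametrize it by $\rho$. Its unit velocity in the edge frame is the normalization of $(1,y'(\rho),\rho z'(\rho))$, which is $C^1$ in $\rho$. So $\mu$ is $C^1$ in $\rho$ and vanishes at $\rho=0$. Hence $\eta=\mu/\rho$ is bounded. But $\dot\eta\to-\kappa_y(p)/\kappa$ by (7), so $\kappa_y(p)=0$. ∎

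**Proof of Theorem B.** In both statements, necessity follows from Proposition 5 and sufficiency from parts 1 and 2 of Theorem A. ∎

**Proof of Theorem A, part 3.** Let $\psi'$ be any normal collar for $(\rho,\beta)$. Let $\Gamma'(t,p)$ be the cotangent lift of its lines, which is smooth in $(t,p)$. In this proof we also write (13) as a function of $t$.

*Step 1: exponential convergence.* Fix $p$. By Proposition 5 and (5), the quantities $\rho$, $\mu$, $y-y(p)$ and $\tau-1/\kappa(p)$ decay exponentially. Conservation of $h$ gives
$$|w|^2_{g_F}=1-\kappa(y)^2\tau^2+O(\rho+|\mu|).$$
Since $g_F$ is positive definite, $w$ decays exponentially. Hence so do $\dot z$ and $z-z(p)$.

Thus $\Gamma'-q(p)=O(e^{\delta t})$ for some $\delta>0$. Integrate the equations for $\log\rho$ and $\eta$, and use $\rho/x\to1$. This gives
$$\rho=e^{\kappa t}\big(1+O(e^{\delta t})\big),\qquad\eta=\eta_0(p)+\kappa\nu t+O(e^{\delta t})\tag{14}$$
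for some $\eta_0(p)$, where $\kappa$ and $\nu$ are evaluated at $p$.

*Step 2: each line is one of the curves (13).* Let $\Delta=(\Delta_1,\Delta_2)=\Gamma'(t,p)-\Gamma(t,p,\eta_0(p))$. After decreasing $\delta$, we have
$$\Delta=O(e^{\delta t}),\qquad\Delta_1=O(e^{(\kappa+\delta)t}),\qquad\dot\Delta=\kappa L\Delta+O(e^{\delta t}|\Delta|).$$

We use an elementary fact. Suppose $f=O(e^{\lambda t})$ and $\dot f-Nf=O(e^{\lambda't})$ as $t\to-\infty$, where $\lambda$ and $\lambda'$ exceed the real parts of all eigenvalues of the matrix $N$. Then
$$f(t)=\int_{-\infty}^te^{(t-\xi)N}(\dot f-Nf)(\xi)\,d\xi=O(e^{\lambda't}).$$

The spectrum of $L_2$ is purely imaginary. Apply the fact repeatedly to $\Delta_2$, with $N=\kappa L_2$. Each application improves the decay rate by $\delta$ until it reaches $\kappa+\delta$. Then apply it repeatedly to $\Delta$, with $N=\kappa L$. This gives $\Delta=O(e^{Mt})$ for every $M$, so $\Delta=0$ by (G).

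*Step 3: dependence on $p$.* By (14), $\eta_0$ is a pointwise limit of continuous functions. By Baire's theorem it is locally bounded on a dense open set. Take a small closed ball $U$ in that set, and a closed ball $B$ containing $\eta_0(U)$ in its interior. By compactness and Lemma 4, (13) defines a single log-smooth family on $U\times B$ for $t\ll0$.

Let $\Pi_t=(y,z,\ \eta-t\kappa(y)\nu(y))$, a smooth map on the interior cotangent bundle. By (2) and Taylor expansion of (13), the map
$$(p,e)\longmapsto\Pi_t\Gamma(t,p,e),\qquad(p,e)\in U\times B,$$
differs from the identity by $O(x|\log x|^n)$ for some $n$, together with its first derivatives. For fixed $t\ll0$ it is therefore a diffeomorphism onto its image. It sends $(p,\eta_0(p))$ to $\Pi_t\Gamma'(t,p)$, which is smooth in $p$. So $\eta_0$ is smooth in the interior of $U$.

Thus $\psi'$ is log-smooth over a dense open subset of $\partial X$. By Lemma 3, (4) holds on that subset, and hence everywhere. Let $\psi$ be the collar given by part 1. By local uniqueness, $\psi'$ and $\psi$ agree along a dense set of lines. By continuity, $\psi'=\psi$. ∎

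## 6. Proof of Theorem C

Choose $p$ at which $R$ has a positive integer eigenvalue, and let $m$ be the least such eigenvalue. Choose $v\in V_p^*$ outside the range of $m-R$. Then $Rv=mv-(m-R)v$ is also outside that range.

Extend $W=v^\sharp$ with constant components, and let $\chi$ be a cutoff in the chart, equal to $1$ near $p$. For small $\varepsilon$,
$$h_\varepsilon=h+\varepsilon\chi\,\rho^m\,\tau\,W^Aw_A$$
is the Hamiltonian of an edge metric $g_\varepsilon$ that equals $g$ over $\partial X$. In particular $q$, $L_1$ and $L_2$ do not depend on $\varepsilon$.

By (5), $\Xi_\varepsilon-\Xi=\varepsilon\rho^m\Upsilon$ with $\Upsilon$ smooth. At $q(p)$ we have $\tau=1$ and $w=0$. So the $\rho$-, $\mu$-, $y$- and $\tau$-components of $\Upsilon$ vanish there. Its $z$-component is $W$, and its $\zeta_A$-component is $-W^B\partial_A\alpha_B$. Its $w_A$-component is therefore
$$W^B(\partial_B\alpha_A-\partial_A\alpha_B)=(Rv)_A.$$

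Suppose that $g_\varepsilon$ and $g_{\varepsilon'}$ both have smooth normal collars for $(\rho,\beta)$. By Lemmas 2 and 3, the difference $\Delta$ of the lifts of their lines at $p$ is smooth, vanishes at $x=0$, and has $u_1$-component $O(x^2)$. It satisfies
$$D\Delta=(L_\varepsilon+O(x))\Delta+(\varepsilon-\varepsilon')x^m\Upsilon(q(p))+O(x^{m+1}),$$
where $L_\varepsilon$ has the form (8).

As in Lemma 4, minimality of $m$ shows that the Taylor coefficients of $\Delta$ of order less than $m$ vanish. The coefficient $\Delta^{(m)}$ of $x^m$ has zero $u_1$-component. For $m=1$ this was noted above, and for $m\ge2$ it holds because $m-L_1$ is invertible. The $w$-component of the equation at order $x^m$ is then
$$(m-R)\Delta_w^{(m)}=(\varepsilon-\varepsilon')Rv.$$
This forces $\varepsilon=\varepsilon'$. So at most one of the metrics $g_\varepsilon$ has a smooth normal collar for $(\rho,\beta)$. ∎

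Resonant metrics do occur. For the $b$-metric $(d\rho/\rho+\sin z^1\,dz^2)^2+(dz^1)^2-(dz^2)^2$ on $[0,1)\times\mathbb T^2$, the eigenvalues of $R$ are $\pm\cos z^1$.

## 7. The conformal factor in Corollary D

When $d_V\kappa\neq0$, one might give up geodesic lines and ask, by analogy with [B], for a smooth collar with
$$\psi^*g=N^2(dx/x+\beta)^2+k,\qquad\iota_{\partial_x}k=0,$$
where $N$ and $\beta$ are independent of $x$. This can fail. Near the origin of the half-plane, take the $b$-metric
$$g=\frac{1+z^2}{1+\rho z}\,\frac{d\rho^2}{\rho^2}+dz^2,$$
and suppose such a collar exists.

Locally $\beta=df$. The function $\phi=\log x+f$ has $\nabla\phi=N^{-2}x\partial_x$ and $|d\phi|^2=N^{-2}$. Hence $(\nabla\phi)(|d\phi|^2)=0$.

In the original coordinates, write $\phi=\log\rho+\phi_0(z)+\rho\phi_1(z)+O(\rho^2)$. As an ordinary vector field, $\nabla\phi$ vanishes on the boundary, so $\phi_0'=0$. With $C=(1+z^2)^{-1}$, we get
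$$|d\phi|^2=C+\rho C(z+2\phi_1)+O(\rho^2),\qquad\nabla\phi=(C+O(\rho))\rho\partial_\rho+(\rho\phi_1'+O(\rho^2))\partial_z.$$
Since $C'=-2zC^2$, the coefficient of $\rho$ in $(\nabla\phi)(|d\phi|^2)=0$ gives
$$z+2\phi_1-2z\phi_1'=0.$$
Differentiating at $z=0$ gives $1=0$, a contradiction.

## References

[B] D. Borthwick, *Scattering theory for conformally compact metrics with variable curvature at infinity*, J. Funct. Anal. 184 (2001); arXiv:math/0010273.

[CFL] X. Cabré, E. Fontich, R. de la Llave, *The parameterization method for invariant manifolds I, II*, Indiana Univ. Math. J. 52 (2003).

[CL] L. Ciambelli, R. G. Leigh, *Weyl connections and their role in holography*, arXiv:1905.04339.

[CN] S. N. Curry, A. K. Nandi, *Asymptotic behavior of geodesics in conformally compact manifolds*, arXiv:2507.18942.

[GGSU] C. R. Graham, C. Guillarmou, P. Stefanov, G. Uhlmann, *X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds*, Ann. Inst. Fourier 69 (2019).

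[GK] C. R. Graham, J. M. Kantor, *Normal form for edge metrics*, arXiv:1207.1343.

[GL] C. R. Graham, J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991).

[J] M. S. Joshi, *A model form for exact b-metrics*, Proc. Amer. Math. Soc. 129 (2001).

[MVW] R. Melrose, A. Vasy, J. Wunsch, *Propagation of singularities for the wave equation on edge manifolds*, Duke Math. J. 144 (2008); arXiv:math/0612750.

[MW] R. Melrose, J. Wunsch, *Propagation of singularities for the wave equation on conic manifolds*, Invent. Math. 156 (2004).
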